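# A sharp local form of the sparse colorful KKM theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soberón proved that a cake can be cut into $k$ intervals and given without envy to $k$ of $n$ guests if, at every partition, at least $k$ guests want a nonempty piece. The later extensions to polytopes, matroids and selection structures all keep this requirement. We show that it suffices, at each partition, that some nonempty set of interested guests jointly wants no more pieces than it has members. This condition is best possible: the theorem fails if any one further demand pattern is admitted. We also prove a polytopal theorem in which the dimension of the polytope is replaced by the dimension of the local demand. It contains and strengthens the theorems of McGinnis (2024) and Soberón (2026). As an application, we solve McGinnis's problem on a secretive guest under matroid constraints.

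## 1. Introduction

A partition of $[0,1]$ into $k$ intervals is a point of
$$\Delta=\Big\{x\in\mathbb R^k_{\ge0}:\sum_j x_j=1\Big\}.$$
For $\emptyset\ne I\subseteq[k]$, let $\Delta_I$ be the face on which $x_j=0$ for all $j\notin I$.

The preferences of $n$ guests are closed sets $A^i_j\subseteq\Delta$. Guest $i$ *wants* piece $j$ at $x$ if $x\in A^i_j$. A guest may want several pieces, or none. An *envy-free allocation* is a point $x$ and an injection $\pi:[k]\to[n]$ with $x\in\bigcap_j A_j^{\pi(j)}$. We write:

- $S(x)$ for the set of guests who want a piece of positive length at $x$;
- $D(x)$ for the set of pieces that somebody wants at $x$.

### 1.1 Previous results

The main theorem of Soberón [15] says that an envy-free allocation exists if the guests are *$k$-hungry*, that is, if
$$|S(x)|\ge k\quad\text{for all }x\in\Delta. \tag{1}$$
The case $n=k$ is the theorem of Stromquist [17] and Woodall [18], or Gale's colorful KKM theorem [6].

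McGinnis and Zerbib [10] extended Soberón's theorem to polytopes, building on Komiya [7] and Frick and Zerbib [5]. McGinnis [9] replaced cardinality by rank in a matroid. The most general extension I know is the following theorem of Soberón [16], which contains all of these.

Let $\mathcal K$ be a simplicial complex on a finite set $W$ of *sources*. Let $\mathscr L$ be a nonempty upward closed family of subsets of $W$. The pair is a *$(k-1)$-admissible selection structure* if, for each $W'\in\mathscr L$:

- every complex obtained from the induced complex $\mathcal K[W']$ by replacing each vertex by a finite nonempty set of parallel copies is $(k-2)$-connected;
- every facet of $\mathcal K[W']$ is a facet of $\mathcal K$.

**Theorem S** ([16], equivalently restated). *Let $(\mathcal K,\mathscr L)$ be as above and let $P$ be a $(k-1)$-dimensional polytope. For each source $w$ and face $\tau$, let $A^w_\tau\subseteq P$ be closed and let $y^w_\tau\in\tau$. Suppose that, for every face $\tau$ and $x\in\tau$,*
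$$\{w: x\in A^w_{\tau'}\text{ for some face }\tau'\subseteq\tau\}\in\mathscr L .$$
*Then for each $p\in P$ there are a facet $F$ of $\mathcal K$ and faces $\tau_w$ such that $\bigcap_{w\in F}A^w_{\tau_w}\neq\emptyset$ and $p\in\operatorname{conv}\{y^w_{\tau_w}:w\in F\}$.*

Here and below, faces of $P$ are nonempty and include $P$.

Every $W'\in\mathscr L$ has at least $k$ elements. Indeed, doubling all vertices turns a facet $F$ of $\mathcal K[W']$ into a nonbounding cycle of dimension $|F|-1$. So all these results require, as (1) does, that $k$ sources be active at every point. A recent theorem of Martínez-Sandoval and Olvera-Sampieri [8] uses fewer colors, but has a weaker conclusion.

### 1.2 New results

Let $G\subseteq[n]\times[k]$ be a bipartite graph. A guest is *active* in $G$ if she has a neighbor. Call $G$ **crowded** if some nonempty set $T$ of active guests has at most $|T|$ neighbors. The negation is the dragon marriage condition [13] for the active guests.

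The *demand graph* at $x$ is $G(x)=\{(i,j):x\in A^i_j\}$. Put $G_I(x)=G(x)\cap([n]\times I)$.

**Theorem 1.** *If $G_I(x)$ is crowded for all $\emptyset\ne I\subseteq[k]$ and $x\in\Delta_I$, then an envy-free allocation exists. In particular, one exists if*
$$|S(x)|\ge |D(x)|\ge 1\quad\text{for all }x\in\Delta. \tag{2}$$

If nobody ever wants an empty piece, the hypothesis just says that every $G(x)$ is crowded. For example, it is then enough that at each partition some guest wants exactly one piece.

Condition (1) implies (2), and (2) is much weaker. If $n=k$ and guest $j$ wants only piece $j$, exactly when it is a longest piece, then (2) holds although $|S(x)|=1$ almost everywhere.

The class of crowded graphs cannot be enlarged by even one graph.

**Theorem 2.** *Let $n\ge k$ and let $H\subseteq[n]\times[k]$ be any graph that is not crowded. There are closed preferences for which nobody wants an empty piece, every $G(x)$ is crowded or equal to $H$, and no envy-free allocation exists.*

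We turn to polytopes. We use the conventions that $(-1)$-connected means nonempty and that every space is $(-2)$-connected.

**Definition.** A *graded selection structure* on a finite set $V$ consists of a simplicial complex $K\subseteq 2^V$ and a nondecreasing function $\rho:2^V\to\mathbb Z_{\ge0}$ such that:

- **(G1)** $K[U]$ is $(\rho(U)-2)$-connected for every $U\subseteq V$;
- **(G2)** $\rho(U)+\rho(U')\ge\rho(U\cup U')+\rho(U\cap U')$ whenever $\rho(U\cap U')>0$.

The independence complex of a matroid, with its rank function, is an example [2]. Selection structures give examples with $\rho\in\{0,k\}$, where (G2) is automatic.

Let $P$ be a $(k-1)$-dimensional polytope. For each $v\in V$, let $A_v\subseteq P$ be closed and let $y_v\in P$. For $U\subseteq V$, a face $\tau$, and $x\in\tau$, put
$$\operatorname{rk}(U)=1+\dim\operatorname{aff}\{y_v:v\in U\},\qquad V_\tau(x)=\{v:x\in A_v,\ y_v\in\tau\},$$
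with $\operatorname{rk}(\emptyset)=0$.

**Theorem 3.** *Let $(K,\rho)$ be a graded selection structure on $V$. Assume one of the following.*

*(a) Every set $U=V_\tau(x)$ satisfies $\rho(U)\ge\operatorname{rk}(U)\ge1$.*

*(b) $K$ is the independence complex of a matroid with rank function $\rho$, and every set $U=V_\tau(x)$ has a nonempty subset $B$ with $\rho(U)-\rho(U\setminus B)\ge\operatorname{rk}(B)$.*

*Then for every $p\in P$ there is $\sigma\in K$ such that $\bigcap_{v\in\sigma}A_v\ne\emptyset$ and $p\in\operatorname{conv}\{y_v:v\in\sigma\}$.*

Theorem S follows from the special case of (a) in which $\rho(U)\ge k$ for every $U=V_\tau(x)$; see Section 7. Part (a) replaces $k$ by the local quantity $\operatorname{rk}(U)$. For matroids, part (b) weakens the hypothesis further, since (a) is the case $B=U$.

Finally, let $M$ be a matroid on the guests, with rank function $r$. Call a set of pieces *assignable at $x$* if its members can be given to distinct guests who want them at $x$ and who form an independent set.

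**Theorem 4.** *Assume that $S(x)\ne\emptyset$ for all $x$.*

*(i) If $r(S(x))\ge\min(|D(x)|,k-1)$ for all $x$, then there is a partition at which every set of $k-1$ pieces is assignable.*

*(ii) If $t\ge1$ is an integer and $r(S(x))>t|D(x)|$ for all $x$, then there is a partition at which $[k]$ remains assignable after any $t$ guests leave.*

McGinnis [9, Section 3] left open the problem of formulating and proving a secretive version of his matroid theorem. Part (i) provides one. Suppose $M$ has rank $k\ge2$, his hypothesis $r(S(x))=k$ holds, and Alice is not a loop. Apply (i) to the other guests and the contraction $M/\text{Alice}$. This gives a partition that does not depend on Alice's preferences. Whichever piece she takes, the remaining pieces go without envy to guests who form a basis with her.

Part (ii) strengthens [15, Theorem 1.3], which extends a result of Meunier and Su [11] and requires $|S(x)|>tk$.

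**Methods.** Theorems 1 and 4 come from a KKM theorem for submodular functions. Its Sperner labels play the role of the overdemanded items of Demange, Gale and Sotomayor [4]. The proof of Theorem 3 ends with a face-preserving map, as in [5, 16]. Its main new ingredient is Proposition 8, which lets us enlarge $K$ by a poset of subspaces without losing connectivity.

## 2. A triangulation lemma

For a simplex $s$ of a triangulation of $P$, let $\tau_s$ be the smallest face of $P$ containing $s$. All simplices of triangulations are taken to be nonempty.

**Lemma 5.** *Let $(C_e)_{e\in E}$ be finitely many closed subsets of a polytope $P$, and put $E(x)=\{e:x\in C_e\}$. There are a triangulation of $P$ and points $z_s\in\tau_s$, one for each simplex $s$, such that $s\subseteq s'$ implies $E(z_s)\subseteq E(z_{s'})$.*

*Proof.* We may add all faces of $P$ to the family. For $T\subseteq E$ put $C_T=\bigcap_{e\in T}C_e$, with $C_\emptyset=P$. The distance to the empty set is $\infty$.

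By compactness, for each $\varepsilon>0$ there is $\eta>0$ with the following property. For all $T,T'$, a point within distance $\eta$ of both $C_T$ and $C_{T'}$ is within distance $\varepsilon$ of $C_{T\cup T'}$. Hence, with $m=|E|$, we can choose $\varepsilon_m\ge\dots\ge\varepsilon_0>0$ so that $\eta=2\varepsilon_t$ works for $\varepsilon=\varepsilon_{t+1}$.

For $x\in P$, choose a set $T(x)$ of maximum size among the sets $T$ with
$$\operatorname{dist}(x,C_T)\le\varepsilon_{|T|}.$$
The empty set qualifies, so $T(x)$ exists. Let $z(x)$ be a point of $C_{T(x)}$ nearest to $x$. The set $E(z(x))$ contains $T(x)$ and also qualifies, so $E(z(x))=T(x)$. Moreover,
$$\operatorname{dist}(x,C_T)\le2\varepsilon_{|T(x)|}\quad\Longrightarrow\quad T\subseteq T(x), \tag{3}$$
since otherwise $T\cup T(x)$ would be a larger qualifying set.

Taking $T=E(x)$ in (3) shows that $z(x)$ lies in every face containing $x$. If $\|x-x'\|\le\varepsilon_0$ and $|T(x')|\le|T(x)|$, then taking $T=T(x')$ gives $T(x')\subseteq T(x)$.

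Choose a triangulation whose simplices have diameter at most $\varepsilon_0$. The sets $T(u)$, for the vertices $u$ of a simplex $s$, form a chain. Put $z_s=z(u)$ for a vertex $u$ of $s$ with $T(u)$ largest. Then $z_s\in\tau_s$. Also $E(z_s)$ is the union of the chain, so it is monotone in $s$. ∎

## 3. Proofs of Theorems 1 and 4

A set function $f$ is *submodular* if $f(J)+f(J')\ge f(J\cup J')+f(J\cap J')$ for all $J,J'$.

**Theorem 6.** *For each $x\in\Delta$, let $f_x:2^{[k]}\to\mathbb R$ be submodular with $f_x(\emptyset)=0$. Suppose that:*

1. *each set $C_J=\{x:f_x(J)\ge0\}$ is closed;*
2. *for all $I\neq\emptyset$ and $x\in\Delta_I$, there is $Z\subsetneq I$ with $f_x(Z)\le f_x(I)$.*

*Then there is $x$ such that $f_x(J)\ge0$ for all $J\subseteq[k]$.*

*Proof.* Apply Lemma 5 to the sets $C_J$. Write $\tau_s=\Delta_{I_s}$ and $f_s=f_{z_s}$. By the second hypothesis, the minimum of $f_s$ over the subsets of $I_s$ is attained at some $Z_s\subsetneq I_s$. Label the barycenter of $s$ by an element of $I_s\setminus Z_s$.

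This is a Sperner labeling of the barycentric subdivision. By Sperner's lemma, there is a chain $s_1\subset\dots\subset s_k$ with distinct labels $\ell_1,\dots,\ell_k$.

We show by induction on $t$ that $f_{s_t}(J)\ge0$ for every $J\subseteq\{\ell_1,\dots,\ell_t\}$. Put $f=f_{s_t}$ and $Z=Z_{s_t}$. Since $J\cup Z\subseteq I_{s_t}$, submodularity and the choice of $Z$ give
$$f(J)\ge f(J\cap Z)+f(J\cup Z)-f(Z)\ge f(J\cap Z).$$
Because $\ell_t\notin Z$, we have $J\cap Z\subseteq\{\ell_1,\dots,\ell_{t-1}\}$. If $t=1$, this set is empty and $f(J\cap Z)=0$. If $t>1$, then $z_{s_{t-1}}\in C_{J\cap Z}$ by induction, and hence $z_{s_t}\in C_{J\cap Z}$ by Lemma 5. In both cases $f(J)\ge0$.

The point $x=z_{s_k}$ is as required. ∎

Let $N_x(J)$ be the set of guests who want some piece of $J$ at $x$. For weights $q_1,\dots,q_k\ge0$ put $q(J)=\sum_{j\in J}q_j$. For any matroid rank function $r$ on the guests, the function
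$$f_x(J)=r(N_x(J))-q(J) \tag{4}$$
is submodular and vanishes at $\emptyset$. It satisfies the first hypothesis of Theorem 6, because
$$C_J=\bigcup_{T:\ r(T)\ge q(J)}\ \bigcap_{i\in T}\ \bigcup_{j\in J}A^i_j .$$

*Proof of Theorem 1.* Use $f_x(J)=|N_x(J)|-|J|$. Given $x\in\Delta_I$, let $T$ be a set of guests witnessing that $G_I(x)$ is crowded. Let $R\subseteq I$ be its neighborhood in $G_I(x)$, so that $1\le|R|\le|T|$. The guests of $T$ lie in $N_x(I)$ but not in $N_x(I\setminus R)$. Hence
$$f_x(I\setminus R)\le f_x(I)-|T|+|R|\le f_x(I).$$
Theorem 6 gives a point $x$ with $|N_x(J)|\ge|J|$ for all $J$. Hall's theorem then gives an envy-free allocation.

Under (2), the set $S(x)$ witnesses that $G_I(x)$ is crowded, since all pieces of positive length belong to $I$. ∎

**Corollary 7.** *If $S(x)\ne\emptyset$ and $r(S(x))\ge q(D(x))$ for all $x$, then there is $x$ with $r(N_x(J))\ge q(J)$ for all $J\subseteq[k]$.*

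*Proof.* Use (4). For $x\in\Delta_I$ let $Z=I\setminus D(x)$. This is a proper subset of $I$ because $S(x)\neq\emptyset$. Since $S(x)\subseteq N_x(I)$ and $N_x(Z)=\emptyset$,
$$f_x(I)\ge r(S(x))-q(D(x))-q(Z)\ge-q(Z)=f_x(Z).$$
Apply Theorem 6. ∎

*Proof of Theorem 4.* By Rado's theorem [12, Chapter 11], a set of pieces is assignable at $x$ if and only if each of its subsets $J$ satisfies $r(N_x(J))\ge|J|$. We combine this with a rounding argument of the kind used in [1, 11].

(i) Take $q_j=(k-1)/k$ for all $j$. Then $\lceil q(J)\rceil=\min(|J|,k-1)$. Corollary 7 applies and gives a point with $r(N_x(J))\ge|J|$ for all $J\ne[k]$.

(ii) Take $q_j=t+1/k$ for all $j$. Then $q(D(x))\le t|D(x)|+1\le r(S(x))$. Corollary 7 gives a point with
$$r(N_x(J))\ge t|J|+1\ge|J|+t\quad\text{for all }J\ne\emptyset.$$
Removing $t$ guests lowers each rank by at most $t$. ∎

## 4. Proof of Theorem 2

Let $T$ be the set of active guests of $H$, and let $a=|T|$. If $a=0$, take all $A^i_j$ empty. Otherwise $1\le a\le k-1$, because $H$ is not crowded. Choose a set $T'$ of $k-1-a$ further guests. Only the $k-1$ guests of $T\cup T'$ will ever want a piece, so no envy-free allocation will exist.

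For $i\in T$, put $w_{ij}=4$ if $(i,j)\in H$, and $w_{ij}=1$ otherwise. Let $\Gamma(x)$ be the graph on $T\sqcup[k]$ that joins each $i\in T$ to the pieces $j$ maximizing $w_{ij}x_j$. Fix distinct numbers $c_1,\dots,c_k\in[1,2)$, and let $R(x)$ be the set of pieces $j$ maximizing $c_jx_j$. Define
$$Z=\{x:\Gamma(x)\text{ is not crowded}\},\qquad O=\{x:\max_jx_j<2\min_jx_j\}.$$

The set $O$ is open. Every guest of $T$ is always active in $\Gamma(x)$, and each edge is present on a closed set. Since $Z$ is defined by lower bounds on the sizes of neighborhoods, $Z$ is closed. For $x\in O$ we have $4\min_j x_j>\max_j x_j$, so $\Gamma(x)\subseteq H$.

**Claim.** *If $x\in Z$ and $|R(x)|\ge k-a$, then $x\in O$.*

*Proof.* Let $m=\max_jx_j$. Every $j\in R(x)$ satisfies $2x_j>c_jx_j\ge m$.

Two distinct pieces in the same component of $\Gamma(x)$ have positive lengths whose ratio is an integer power of $4$. For distinct $j,j'\in R(x)$, the ratio $x_j/x_{j'}=c_{j'}/c_j$ lies in $(1/2,2)\setminus\{1\}$. So the pieces of $R(x)$ lie in different components.

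Since $\Gamma(x)$ is not crowded, every component has more pieces than guests. These excesses sum to $k-a$. Hence there are exactly $k-a$ components, each has excess one, and each contains exactly one piece of $R(x)$.

Within a component, every nonempty set of guests has more neighbors than members. So Hall's condition survives the deletion of one piece from that component. Thus $\Gamma(x)$ contains a matching of $T$ onto $[k]\setminus R(x)$.

Let $J=\{j:x_j\le m/2\}$, which is disjoint from $R(x)$. Let $i$ be the guest matched to some $j\in J$. If $i$ had an $H$-neighbor $j'\notin J$, then
$$w_{ij'}x_{j'}=4x_{j'}>4x_j\ge w_{ij}x_j,$$
contradicting $(i,j)\in\Gamma(x)$. So the $|J|$ guests matched to $J$ have all their $H$-neighbors in $J$. As $H$ is not crowded, $J=\emptyset$. This says that $x\in O$. ∎

Now define the preferences.

- A guest $i\in T$ wants her neighbors in $\Gamma(x)$. When $x\in Z\cap\overline O$, she also wants all her neighbors in $H$.
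- A guest of $T'$ wants nothing when $x\in O$, and wants the pieces of $R(x)$ when $x\notin O$.
- All other guests want nothing.

These preferences are closed, and nobody wants an empty piece. There are three cases.

- If $x\notin Z$, a subset of $T$ witnesses that $G(x)$ is crowded.
- If $x\in Z\setminus O$, the Claim gives $1\le|R(x)|\le k-a-1=|T'|$. So $T'$ witnesses that $G(x)$ is crowded.
- If $x\in Z\cap O$, then $G(x)=H$.

This proves Theorem 2. ∎

## 5. The poset of heavy flats

Topological statements about a poset refer to its order complex. We use three standard facts; see [3].

- **(T1)** The join of an $a$-connected and a $b$-connected complex is $(a+b+2)$-connected, for $a,b\ge-2$.
- **(T2)** Let $X'$ be obtained from $X$ by attaching a cone over an $(m-1)$-connected subcomplex. Up to homotopy, this attaches cells of dimension at least $m+1$. Hence, if $X$ is $m$-connected, so is $X'$. If $X'$ is $(m-1)$-connected, so is $X$.
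- **(T3)** Order-preserving maps $f,g$ with $f\le g$ pointwise are homotopic.

We also use the Edmonds–Rota construction [12, Chapter 11]. If $g:2^U\to\mathbb Z_{\ge0}$ is nondecreasing and submodular, with $g(\emptyset)=0$, then
$$r(T)=\min_{T'\subseteq T}\big(g(T')+|T\setminus T'|\big) \tag{5}$$
is the rank function of a matroid on $U$.

Let $(y_v)_{v\in U}$ be a finite family of nonzero vectors in a real vector space $Y$ of dimension $k\ge1$. For $T\subseteq U$, let $\langle T\rangle$ be the span of $\{y_v:v\in T\}$. Such subspaces are called *flats*. For a subspace $L$, put $U_L=\{v\in U:y_v\in L\}$.

Given a set function $g$ on $U$, call a flat $L$ *heavy* if
$$0<\dim L<k\quad\text{and}\quad g(U_L)\ge\dim L .$$
Let $\mathcal H_g(U)$ be the poset of heavy flats, ordered by inclusion.

For a graded selection structure $(K,\rho)$, let $\mathcal X(U)$ be the poset whose elements are the nonempty faces of $K[U]$ together with the flats in $\mathcal H_\rho(U)$. Each of the two parts is ordered by inclusion. In addition, $\sigma<L$ whenever $\sigma\subseteq U_L$.

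**Proposition 8.** *Suppose that $\langle U\rangle=Y$.*

*(A) If $(K,\rho)$ is a graded selection structure on $U$ with $\rho(U)\ge k$, then $\mathcal X(U)$ is $(k-2)$-connected.*

*(B) If $g:2^U\to\mathbb Z_{\ge0}$ is nondecreasing and submodular with $g(U)\ge k$, then $\mathcal H_g(U)$ is $(k-3)$-connected. Here $g(\emptyset)>0$ is allowed.*

*Proof.* We use induction on $k$. For $k=1$, (A) follows from (G1), and (B) is vacuous. Let $k\ge2$. We derive (A) from (B) in smaller dimensions, and then (B) from (A) in dimension $k$.

**Proof of (A).** Start with the poset of nonempty faces of $K$, which is $(k-2)$-connected by (G1). Add the heavy flats one at a time, in order of nonincreasing dimension.

Suppose that $L$, of dimension $\ell$, is being added. The elements already present below $L$ are the nonempty faces of $K[U_L]$. The elements above $L$ form $\mathcal H_\rho(U)_{>L}$. So we attach a cone over the join of these two posets.

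The first poset is $(\ell-2)$-connected, by (G1) and because $L$ is heavy.

For the second, pass to the quotient $Y/L$. It is spanned by the nonzero vectors $y_v+L$ with $v\in U\setminus U_L$. For $T\subseteq U\setminus U_L$ put
$$g(T)=\rho(T\cup U_L)-\ell .$$
This function is nonnegative and nondecreasing. It is submodular by (G2), since $\rho(U_L)\ge\ell>0$. Also $g(U\setminus U_L)\ge k-\ell$. The map $L'\mapsto L'/L$ identifies $\mathcal H_\rho(U)_{>L}$ with $\mathcal H_g(U\setminus U_L)$. By (B) in dimension $k-\ell$, this poset is $(k-\ell-3)$-connected.

By (T1), the join is $(k-3)$-connected. By (T2), adding $L$ preserves $(k-2)$-connectivity. This proves (A).

**Proof of (B).** We make two changes that preserve both the hypotheses and $\mathcal H_g(U)$. First, reset $g(\emptyset)$ to $0$. Second, replace each element of $U$ by $k$ copies with the same vector. The value of $g$ on a set of copies is defined as its value on the corresponding set of originals.

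Let $K$ be the matroid with rank function $r$ given by (5). Let $L$ be any subspace and let $T'\subseteq U_L$. Either $T'$ misses all $k$ copies of some element of $U_L$, or $g(T')=g(U_L)$. Therefore
$$\min(g(U_L),k)\le r(U_L)\le g(U_L).$$
It follows that $r(U)\ge k$ and $\mathcal H_r(U)=\mathcal H_g(U)$. By (A), the poset $\mathcal X(U)$ of $(K,r)$ is $(k-2)$-connected.

Delete from $\mathcal X(U)$ the faces $\sigma$ with $\langle\sigma\rangle=Y$, in order of nonincreasing size. Each is a maximal element when it is deleted. The elements below it form the boundary of a simplex with at least $k$ vertices, which is $(k-3)$-connected. By (T2), the remaining poset $\mathcal X'$ is $(k-3)$-connected.

For a face $\sigma\in\mathcal X'$, the flat $\langle\sigma\rangle$ is heavy, because
$$r(U_{\langle\sigma\rangle})\ge|\sigma|\ge\dim\langle\sigma\rangle.$$
So $\sigma\mapsto\langle\sigma\rangle$, $L\mapsto L$ is an order-preserving retraction of $\mathcal X'$ onto $\mathcal H_g(U)$. A retract of a $(k-3)$-connected space is $(k-3)$-connected. ∎

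## 6. Proof of Theorem 3

Place $P$ in an affine hyperplane of $Y=\mathbb R^k$ that misses the origin. Then the $y_v$ are nonzero vectors and $\operatorname{rk}(U)=\dim\langle U\rangle$. The poset $\mathcal X(U)$ is defined for every $U\subseteq V$, whether or not $U$ spans $Y$. If $U\subseteq U'$, then $\mathcal X(U)$ is a subposet of $\mathcal X(U')$.

**Step 1: carriers.** To each set $U$ of the form $V_\tau(x)$ we assign a $(k-2)$-connected subposet $\mathcal C(U)\subseteq\mathcal X(U)$, in such a way that $U\subseteq U'$ implies $\mathcal C(U)\subseteq\mathcal C(U')$.

*Case (a).* Put $\mathcal C(U)=\mathcal X(U)$. If $\operatorname{rk}(U)=k$, use Proposition 8(A). If $\operatorname{rk}(U)<k$, then $\langle U\rangle$ is heavy and is the greatest element of $\mathcal X(U)$. So $\mathcal X(U)$ is contractible.

*Case (b).* If $\rho(U)\ge k$, put $\mathcal C(U)=\mathcal X(U)$; the argument of case (a) applies. If $\rho(U)<k$, put
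$$\mathcal C(U)=\{\langle\sigma\rangle:\emptyset\ne\sigma\in K[U]\}\subseteq\mathcal H_\rho(U).$$
This assignment is monotone. It remains to show that $\mathcal C(U)$ is contractible when $\rho(U)<k$.

Choose an inclusion-minimal nonempty set $B\subseteq U$ with $\rho(U)-\rho(U\setminus B)\ge\operatorname{rk}(B)$. Consider two matroids on $B$: the linear matroid of the vectors $y_v$, and the contraction $K[U]/(U\setminus B)$. By Edmonds's matroid intersection theorem [14, Chapter 41], the largest size of a common independent set is
$$\min_{B'\subseteq B}\big(\operatorname{rk}(B')+\rho(U\setminus B')-\rho(U\setminus B)\big).$$

For $B'=B$, the expression equals $\operatorname{rk}(B)$. For $B'\subsetneq B$ we have $\operatorname{rk}(B')\ge\rho(U)-\rho(U\setminus B')$. This is trivial if $B'$ is empty, and follows from the minimality of $B$ otherwise. So the expression is at least $\rho(U)-\rho(U\setminus B)\ge\operatorname{rk}(B)$.

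Hence there is a set $\beta\subseteq B$ that is independent in the contraction and spans $F=\langle B\rangle$. In particular, $F\in\mathcal C(U)$. For every $\sigma\in K[U]$, the set $(\sigma\setminus B)\cup\beta$ belongs to $K[U]$ and spans $\langle\sigma\rangle+F$. So $L\mapsto L+F$ is an order-preserving map of $\mathcal C(U)$ to itself. Since $L\le L+F\ge F$, fact (T3) shows that $\mathcal C(U)$ is contractible.

**Step 2: a face-preserving map.** Apply Lemma 5 to the sets $A_v$, and put $U_s=V_{\tau_s}(z_s)$. If $s\subseteq s'$, then $U_s\subseteq U_{s'}$.

The triangulation has dimension $k-1$, and the posets $\mathcal C(U_s)$ are $(k-2)$-connected. Extending over one skeleton at a time, we obtain a continuous map
$$\psi:P\to|\mathcal X(V)|\quad\text{with}\quad\psi(s)\subseteq|\mathcal C(U_s)|\ \text{ for every simplex }s.$$

Define $\varphi:|\mathcal X(V)|\to P$ as follows. Send each face $\sigma$ to the average of the points $y_v$ with $v\in\sigma$. Send each heavy flat $L$ to any point of the nonempty set $L\cap P$. Extend affinely on the simplices of the order complex.

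All points $y_v$ with $v\in U_s$ lie in $\tau_s$, and $P\cap\operatorname{span}\tau_s=\tau_s$. Therefore $\varphi(\psi(s))\subseteq\tau_s$, and $\varphi\psi$ maps every face of $P$ into itself. On $\partial P$, the straight-line homotopy from $\varphi\psi$ to the identity stays in $\partial P$. By the standard degree argument, $\varphi\psi$ is onto.

**Step 3: conclusion.** First let $p\in P$ lie in no proper subspace spanned by vectors $y_v$. Write $p=\varphi(\psi(x))$ with $x$ in a simplex $s$. The point $\psi(x)$ lies in the simplex spanned by some chain of $\mathcal X(U_s)$.

If the top element of this chain were a flat $L$, we would have $p\in L$, which is excluded. So the top element is a face $\sigma\in K[U_s]$. Then
$$p\in\operatorname{conv}\{y_v:v\in\sigma\}\quad\text{and}\quad z_s\in\bigcap_{v\in\sigma}A_v.$$

The points $p$ just considered are dense in $P$. The set of points for which the conclusion holds is a finite union of polytopes, so it is closed. Hence it is all of $P$. ∎

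## 7. Theorem S as a special case

In the setting of Theorem S, let $V$ be the set of pairs $(w,\tau)$. Put $A_{(w,\tau)}=A^w_\tau$ and $y_{(w,\tau)}=y^w_\tau$. Let $K$ consist of the sets of pairs whose sources are distinct and form a face of $\mathcal K$. Put $\rho(U)=k$ if the set of sources occurring in $U$ belongs to $\mathscr L$, and $\rho(U)=0$ otherwise.

The first axiom of a selection structure gives (G1). Condition (G2) holds because all four terms equal $k$ when $\rho(U\cap U')>0$.

The hypothesis of Theorem S gives $\rho(U)=k$ for every $U=V_\tau(x)$. Such a set $U$ is nonempty by (G1), so Theorem 3(a) applies. It gives a face $\sigma$ and a point $x\in\bigcap_{v\in\sigma}A_v$. The sources occurring in $V_P(x)$ form a member of $\mathscr L$. By the second axiom, $\sigma$ extends within $V_P(x)$ to a face of $K$ whose sources form a facet of $\mathcal K$.

This recovers Theorem S, and with it the main theorems of [9, 10, 15].
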